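\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\frkg}{\mathfrak{g}}
\newcommand{\Hol}{\mathcal{C}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\Area}{\mathbb{A}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}

\title[Gibbs measures for wave maps via d'Alembert's formula]
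{Gibbs measures for $(1+1)$-dimensional wave maps\\ into Lie groups via d'Alembert's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider wave maps from $\R^{1+1}$ into a compact Lie group whose initial position is a Brownian motion and whose initial velocity is a white noise. Bringmann proved that this problem is almost surely globally well-posed and that the law of the data, the Gibbs measure, is invariant. We give a short proof of the full theorem using complete integrability.

A nonlinear d'Alembert formula expresses the wave map, at all times, as a smooth function of the solution of one linear ordinary differential equation in a loop group. Global convergence then follows from basic rough path estimates. Invariance holds because the heat kernels on the two halves of the loop group commute, which reduces to the commutativity of two Gaudin Hamiltonians. The equation is never truncated or renormalized, and no local theory is iterated.
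\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{section:introduction}

Let $G$ be a compact Lie group with a bi-invariant Riemannian metric and Lie algebra $\frkg$. A map $\phi\colon \R_t\times\R_x\to G$ is a wave map if
\begin{equation}\label{eq:WM}
\partial_t\big(\phi^{-1}\partial_t\phi\big)=\partial_x\big(\phi^{-1}\partial_x\phi\big).
\end{equation}
In physics, \eqref{eq:WM} is known as the principal chiral model. In terms of the $\frkg$-valued derivatives $A=\phi^{-1}\partial_t\phi$ and $B=\phi^{-1}\partial_x\phi$, it reads
\begin{equation}\label{eq:AB}
\partial_t A=\partial_x B,\qquad \partial_t B=\partial_x A-[A,B].
\end{equation}
The energy $\frac12\int(|A|^2+|B|^2)\,\dd x$ is conserved. Under the associated Gibbs measure, $A$ and $B$ are independent white noises and $\phi$ is a Brownian motion on $G$. At this regularity, the product $[A,B]$ has no classical meaning. Bringmann \cite{B23} nevertheless obtained the following result.

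\begin{theorem}[Informal version, \cite{B23}]\label{thm:informal}
At every temperature, \eqref{eq:WM} has a global solution for almost every sample of the Gibbs measure, and the resulting dynamics preserve this measure.
\end{theorem}

The purpose of this article is to give a short proof of Theorem \ref{thm:informal}, whose precise form is stated in Subsection \ref{section:result}. We begin with three comments.
\begin{enumerate}[label=(\roman*)]
\item We obtain the statements of \cite{B23} at full strength: for the same groups, temperatures, approximations, and topologies, and with almost sure convergence of the whole sequence.
\item In \cite[Section 1.3]{B23}, Bringmann asks whether the theorem can be proved by integrable methods. Our argument shows that it can.
\item No result of \cite{B23} or \cite{BLS24} is used. Besides classical analysis and probability, we rely on four textbook facts about rough paths, which are stated in Subsection \ref{section:rough}.
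\end{enumerate}

\subsection{Wave maps with random data}

Smooth wave maps from $\R^{1+1}$ into a compact manifold exist globally \cite{G80}. For Brownian data and any compact target, local well-posedness is due to Bringmann, L\"uhrmann, and Staffilani \cite{BLS24}. For spheres, Brze\'zniak and Jendrej \cite{BJ25} introduced a measure-preserving discretization on a null lattice and constructed global random fields as subsequential limits in law.

To our knowledge, the only previous proof of Theorem \ref{thm:informal} is the one in \cite{B23}. It follows Bourgain's strategy \cite{B94} of iterating a local theory with the help of an invariant measure. This requires a renormalized finite-dimensional approximation of \eqref{eq:AB}, an Ansatz with six terms for each unknown, estimates of the thirty-six resulting interactions, and a proof that the approximation almost preserves white noise. None of these steps appears below. On the other hand, our method depends on integrability and does not address general targets.

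\subsection{Integrability and invariant measures}\label{section:integrability}

The Lax pair for \eqref{eq:WM} goes back to Pohlmeyer \cite{P76} and Zakharov and Mikhailov \cite{ZM78}, and we use it in the normalization of Terng and Uhlenbeck \cite{TU04}. Krichever \cite{K80} discovered an analogue of d'Alembert's formula, in which solutions are built from linear ordinary differential equations and a Riemann--Hilbert factorization. Brander \cite{B08} proved that this factorization exists globally for compact groups, and Brander and Svensson \cite{BS13} used loop groups to solve Cauchy problems for Lorentzian harmonic maps. Section \ref{section:dalembert} is a self-contained version of this known theory. The positivity argument used there is the usual vanishing lemma for Riemann--Hilbert problems, see e.g. \cite{Z89,B08}.

Invariance of a product measure under lattice dynamics is often verified one cell at a time. This idea underlies Burke-type theorems \cite{OY01}, invariant measures of discrete integrable systems \cite{CS20,KIP20}, and the construction in \cite{BJ25}. In our setting, the identity needed for one cell comes from the commuting spin Hamiltonians of Gaudin \cite{G76}. Integrability has also been used for other equations with white noise data, such as KdV on the line \cite{KMV20} and, together with rough paths, the cubic Schr\"odinger equation in the recent preprint \cite{NLS26}.

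Our contribution consists of two observations. First, Krichever's formula remains stable at Brownian regularity. Second, Gaudin's identity implies that the exact evolution, sampled on a null lattice, preserves a product of heat kernel measures.

\subsection{Main result}\label{section:result}

Let $W_0$ and $W_1$ be independent $\frkg$-valued white noises on $\R$, so that their coordinates in an orthonormal basis are independent standard white noises. Let $g\in G$ be Haar distributed and independent of $(W_0,W_1)$. For $\beta>0$, let $\psi\colon\R\to G$ be the Brownian motion which solves $\partial_x\psi=\beta^{-1/2}\psi\circ W_1$ in the Stratonovich sense and satisfies $\psi(0)=1$. The Gibbs measures of \eqref{eq:AB} and \eqref{eq:WM} are
\begin{equation*}
\mu_\beta:=\operatorname{Law}\big(\beta^{-1/2}W_0,\,\beta^{-1/2}W_1\big)
\qquad\text{and}\qquad
\mu^G_\beta:=\operatorname{Law}\big(g\psi,\,\beta^{-1/2}g\psi W_0\big).
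\end{equation*}
The product $\psi W_0$ is defined by Wiener integration, since its factors are independent.

Let $\rho\colon\R\to[0,1]$ be smooth, even, compactly supported, and equal to one near the origin. For dyadic $N\geq1$, let $P_{\leq N}$ be the Fourier multiplier with symbol $\rho(\xi/N)$. We denote by $(A_N,B_N)$ the solution of \eqref{eq:AB} with data
\begin{equation}\label{eq:data}
A_N(0)=\beta^{-1/2}P_{\leq N}W_0,\qquad B_N(0)=\beta^{-1/2}P_{\leq N}W_1.
\end{equation}
By \cite{G80} and finite speed of propagation, this solution is smooth, global, and unique. We write $\Hol^\gamma$ for the H\"older--Besov space $B^\gamma_{\infty,\infty}$, which is defined on intervals by restriction.

\begin{theorem}[Global well-posedness and invariance]\label{thm:AB}
Let $\beta>0$ and $s<\frac12$. Almost surely, $(A_N,B_N)$ converges in $C_t^0\Hol_x^{s-1}([-T,T]\times[-R,R])^2$ for all $T,R\geq1$. For every $t\in\R$, the limit $(A(t),B(t))$ has law $\mu_\beta$.
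\end{theorem}

Let $\phi_N$ be the solution of \eqref{eq:WM} with data
\begin{equation*}
\phi_N(0,0)=g,\qquad \partial_x\phi_N(0)=\phi_N(0)B_N(0),\qquad \partial_t\phi_N(0)=\phi_N(0)A_N(0).
\end{equation*}
These are the data of \cite{B23}, up to exchanging the names of $W_0$ and $W_1$. As there, function spaces for $G$-valued maps are defined by viewing $G$ as a matrix group.

\begin{theorem}[The group-valued formulation]\label{thm:phi}
Let $\beta>0$ and $s<\frac12$. Almost surely, $(\phi_N,\partial_t\phi_N)$ converges in $(C_t^0\Hol_x^{s}\times C_t^0\Hol_x^{s-1})([-T,T]\times[-R,R])$ for all $T,R\geq1$. For every $t\in\R$, the limit $(\phi(t),\partial_t\phi(t))$ has law $\mu_\beta^G$.
\end{theorem}

The proof also shows that the limits are independent of $\rho$ and form a flow, as anticipated in \cite[Section 1.3]{B23}. This is explained in Remark \ref{rem:flow}.

\section{Overview of the argument}\label{section:overview}

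\subsection{D'Alembert's formula}
The Lax pair lifts a wave map to a map $\Psi$, called its frame, with values in a group $\GG$ of matrix-valued Laurent series in a parameter $\lambda$. Along the two null directions, $\Psi$ moves within cosets of the subgroups $\GG_+$ and $\GG_-$ of power series in $\lambda$ and in $\lambda^{-1}$. A coset of $\GG_-$ meets a coset of $\GG_+$ in exactly one point, and therefore
\begin{equation}\label{eq:overview}
\Psi(t,x)=\Theta\big(F(x-t),F(x+t)\big),\qquad F:=\Psi(0,\cdot),
\end{equation}
for a fixed smooth map $\Theta$. This holds for all times and for data of any size.

\subsection{Convergence}
The initial frame $F$ solves a linear ordinary differential equation driven by the data. Hence the Wong--Zakai theorem and \eqref{eq:overview} give the global convergence of the frames. This yields the convergence of $\phi_N$ and $A_N$, which depend linearly on the frame. The remaining quantities $B_N$ and $\partial_t\phi_N$ are bilinear in the frame, and their primitives are rough integrals.

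\subsection{Invariance}
For white noise data, $F$ is a Brownian motion on $\GG$. Its generator is the sum of the generators of two Brownian motions on $\GG_+$ and $\GG_-$, and these two operators commute. An increment of $F$ therefore factors, in either order, into independent elements of $\GG_+$ and $\GG_-$. On a null lattice, one time step of \eqref{eq:overview} splits each increment of the frame in one order and multiplies neighboring factors in the other order. Thus it preserves the joint law of the increments.

\subsection{Structure of the article}
Section \ref{section:preliminaries} contains notation and the quoted facts about rough paths. We prove \eqref{eq:overview} in Section \ref{section:dalembert} and our only stochastic estimate in Section \ref{section:stochastic}. Sections \ref{section:convergence} and \ref{section:heat} treat convergence and the law of the frame, and the main theorems are deduced in Section \ref{section:main}.

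\section{Preliminaries}\label{section:preliminaries}

\subsection{Notation and null-coordinates}

Every compact subgroup of $\mathrm{GL}(m,\mathbb{C})$ is conjugate to a subgroup of $\mathrm{U}(m)\subseteq\mathrm{O}(2m)$. We may therefore assume that $G\subseteq\mathrm{O}(n)$, so that $\frkg$ consists of real skew-symmetric matrices. The identity matrix is denoted by $1$. We fix an orthonormal basis $e_1,\dots,e_d$ of $\frkg$. Since the metric is bi-invariant, the structure constants $\gamma_{ijk}:=\langle[e_i,e_j],e_k\rangle$ are totally antisymmetric. The main theorems become stronger as $s$ increases, so we always take $\frac13<s<\frac12$.

We set $u=x-t$ and $v=x+t$, so that $\partial_u=\frac12(\partial_x-\partial_t)$ and $\partial_v=\frac12(\partial_x+\partial_t)$. For $U:=\frac12(B-A)$ and $V:=\frac12(B+A)$, the system \eqref{eq:AB} becomes
\begin{equation}\label{eq:UV}
\partial_vU=-\partial_uV=\tfrac12[U,V].
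\end{equation}
The data \eqref{eq:data} correspond to $U_N(0)=P_{\leq N}W^+$ and $V_N(0)=P_{\leq N}W^-$, where
\begin{equation*}
W^\pm:=\tfrac12\beta^{-1/2}(W_1\mp W_0)
\end{equation*}
are independent white noises of variance $\sigma^2:=(2\beta)^{-1}$.

\subsection{Rough paths}\label{section:rough}

Let $I$ be a compact interval containing the origin. For any function $X$ on $I$, we write $X_{x,y}:=X(y)-X(x)$. A rough path is a pair $\bX=(X,\XX)$, consisting of a path $X\colon I\to\R^k$ and matrices $\XX_{x,y}\in\R^{k\times k}$ for $x\leq y$, which satisfies Chen's relation
\begin{equation}\label{eq:Chen}
\XX^{ij}_{x,z}-\XX^{ij}_{x,y}-\XX^{ij}_{y,z}=X^i_{x,y}X^j_{y,z}\qquad (x\leq y\leq z)
\end{equation}
and for which
\begin{equation*}
\|\bX\|_s:=\sup_{x<y}\frac{|X_{x,y}|}{|y-x|^s}+\sup_{x<y}\frac{|\XX_{x,y}|}{|y-x|^{2s}}<\infty.
\end{equation*}
Modulo constants in $X$, rough paths form a complete metric space with distance $\|\bX-\widetilde\bX\|_s$. The lift of a smooth path is given by $\XX^{ij}_{x,y}=\int_x^yX^i_{x,z}\,\dd X^j(z)$. The Stratonovich lift of a Brownian motion is given by the same formula with a Stratonovich integral. We use the following four standard results.

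\begin{lemma}[Sewing, {\cite{G04}, \cite[Lemma 4.2]{FH20}}]\label{lem:sewing}
Let $\Xi_{x,y}$ be a continuous, matrix-valued function of $x\leq y$ in $I$ such that
\begin{equation*}
|\Xi_{x,y}|\leq K|y-x|^s\qquad\text{and}\qquad|\Xi_{x,z}-\Xi_{x,y}-\Xi_{y,z}|\leq K|z-x|^{3s}
\end{equation*}
for all $x\leq y\leq z$. Then the sums $\sum_l\Xi_{x_l,x_{l+1}}$ over partitions of $[x,y]$ converge as the mesh tends to zero, and their limit differs from $\Xi_{x,y}$ by at most $C_sK|y-x|^{3s}$.
\end{lemma}

\begin{lemma}[Linear equations, \cite{L98}]\label{lem:linear}
Let $\Gamma$ be a linear map from $\R^k$ into a unital Banach algebra. Let $X_N\colon I\to\R^k$ be smooth paths whose lifts converge with respect to $\|\cdot\|_s$, and let $F_N$ solve $\partial_xF_N=F_N\,\Gamma(\partial_xX_N)$ with $F_N(0)=1$. Then $F_N$ converges uniformly on $I$, and
\begin{equation}\label{eq:linear}
\sup_N\big\|(F_N)_{x,y}-F_N(x)\,\Gamma\big((X_N)_{x,y}\big)\big\|\lesssim|y-x|^{2s}\qquad(x\leq y).
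\end{equation}
\end{lemma}

Indeed, by Lyons' extension theorem \cite[Theorems 2.2.1 and 2.2.2]{L98}, the $m$-fold iterated integrals of $X_N$ over $[x,y]$ converge uniformly and are bounded by $C^m|y-x|^{ms}/(ms)!$. The lemma follows by summing the Picard series for $F_N(x)^{-1}F_N(y)$ and for its inverse.

\begin{lemma}[Wong--Zakai, {\cite[Theorems 8.5 and 9.1]{FH20}}]\label{lem:WZ}
In Lemma \ref{lem:linear}, suppose that $\Gamma$ takes values in the real skew-symmetric matrices and that the lifts converge almost surely to the Stratonovich lift of a Brownian motion $X$. Let $F=\lim F_N$ and $x\in I$. Then $Z(y)=F(x)^{-1}F(y)$, $y\geq x$, is the solution of the Stratonovich equation $\dd Z=Z\circ\Gamma(\dd X)$ with $Z(x)=1$.
\end{lemma}

\begin{lemma}[Kolmogorov criterion, {\cite[Theorem 3.3]{FH20}}]\label{lem:Kolmogorov}
Let $s<s'\leq\frac12$. Suppose that two random rough paths $\bX$ and $\widetilde\bX$ both obey the bounds
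\begin{equation*}
\|X_{x,y}\|_{L^r_\omega}\leq C_r|y-x|^{s'}\qquad\text{and}\qquad\|\XX_{x,y}\|_{L^r_\omega}\leq C_r|y-x|^{2s'}
\end{equation*}
for all $r<\infty$, and that their difference obeys them with $\varepsilon C_r$ in place of $C_r$. Then, for all $r<\infty$, the $L^r_\omega$-norm of $\|\bX-\widetilde\bX\|_s$ is at most $C\varepsilon$, where $C$ depends only on $r$, $s$, $s'$, $I$, and the constants above.
\end{lemma}

\section{Loop groups and d'Alembert's formula}\label{section:dalembert}

This section is deterministic. We first introduce the loop groups, then state the factorization theorem, and finally apply it to wave maps.

\begin{definition}[Loop groups]\label{def:loops}
Let $\LL$ be the real Banach algebra of all Laurent series
\begin{equation*}
f=\sum_{k\in\Z}f_k\lambda^k,\qquad f_k\in\R^{n\times n},\qquad\|f\|:=\sum_{k\in\Z}2^{|k|}|f_k|<\infty,
\end{equation*}
where $|\cdot|$ is the operator norm. Let $\LL_+$ and $\LL_-$ be the closed subalgebras of series containing only the powers $k\geq0$ and $k\leq0$, respectively. With $f^\top:=\sum_kf_k^\top\lambda^k$, we define
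\begin{equation*}
\GG:=\big\{f\in\LL\colon f^\top f=ff^\top=1,\ f(1)=1\big\}\qquad\text{and}\qquad\GG_\pm:=\GG\cap\LL_\pm.
\end{equation*}
\end{definition}

Evaluation at a real $\lambda$ with $\frac12<|\lambda|<2$ is a continuous homomorphism on $\LL$, and $f\mapsto\partial_\lambda f(1)$ is a bounded linear map. By analyticity, $f$ is determined by its values on $(\frac12,2)$. In particular, $f^\top f=1$ is equivalent to $ff^\top=1$. The sets $\GG$ and $\GG_\pm$ are groups, they are closed in $\LL$, and $\GG_+\cap\GG_-=\{1\}$.

\begin{proposition}[Global factorization, cf. \cite{B08}]\label{prop:factorization}
For all $f,h\in\GG$, the cosets $f\GG_-$ and $h\GG_+$ have exactly one common point, which we denote by $\Theta(f,h)$. The map $\Theta$ extends to a smooth $\LL$-valued map on an open neighborhood of $\GG\times\GG$ in $\LL\times\LL$.
\end{proposition}

\begin{proof}
Define a bounded projection $\Pi\colon\LL\to\LL_+$ and, for $M\in\LL$, a Toeplitz operator $\TT_M\colon\LL_+\to\LL_+$ by
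\begin{equation*}
\Pi f:=\sum_{k>0}f_k\lambda^k+\sum_{k\leq0}f_k\qquad\text{and}\qquad\TT_MY:=\Pi(MY).
\end{equation*}
In the first two steps, we show that $\TT_M$ is invertible for every $M\in\GG$.

\emph{Step 1: Injectivity.} Suppose that $Y\in\LL_+$ and that $\TT_MY$ is a constant matrix $C$. This means that $MY\in\LL_-$ and $Y(1)=(MY)(1)=C$. Thus $Y^\top Y=(MY)^\top(MY)$ belongs to both $\LL_+$ and $\LL_-$ and is therefore constant. We have shown that
\begin{equation}\label{eq:vanishing}
\TT_MY=C\quad\Longrightarrow\quad MY\in\LL_-,\quad Y(1)=C,\quad Y^\top Y=C^\top C.
\end{equation}
If $C=0$, then the real matrix $Y(\lambda)$ vanishes for all $\lambda\in(\frac12,2)$, and hence $Y=0$.

\emph{Step 2: Surjectivity.} Since $MM^\top=1$, we have
\begin{equation*}
\TT_M\TT_{M^\top}Y=Y-\Pi\big(M\,(\operatorname{Id}-\Pi)(M^\top Y)\big).
\end{equation*}
The operator $Y\mapsto(\operatorname{Id}-\Pi)(fY)$ on $\LL_+$ has finite rank if $f$ is a Laurent polynomial. By density, it is compact for every $f\in\LL$. Hence $\TT_M\TT_{M^\top}$ is a compact perturbation of the identity. It is injective by Step 1, applied to $M$ and $M^\top$. By the Fredholm alternative it is surjective, and so is $\TT_M$.

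\emph{Step 3: Conclusion.} The formula
\begin{equation*}
\Theta(f,h):=h\,\big(\TT_{f^\top h}\big)^{-1}(1)
\end{equation*}
defines a smooth map on the open set where $\TT_{f^\top h}$ is invertible, and this set contains $\GG\times\GG$. Let $f,h\in\GG$, $M=f^{-1}h$, and $Y=\TT_M^{-1}(1)$. By \eqref{eq:vanishing}, we have $Y\in\GG_+$ and $MY\in\GG_-$. Thus $\Theta(f,h)=hY=fMY$ lies in both cosets. It is their only common point because $\GG_+\cap\GG_-=\{1\}$.
\end{proof}

The Lax pair is built from the scalar Laurent polynomials
\begin{equation}\label{eq:pq}
p:=\frac{1-\lambda}{2}\qquad\text{and}\qquad q:=\frac{1-\lambda^{-1}}{2},\qquad\text{which satisfy}\qquad pq=\frac{p+q}{2}.
\end{equation}
We write $\Psi(t,x;\lambda)$ for the value at $\lambda$ of a loop $\Psi(t,x)$.

\begin{lemma}[D'Alembert's formula, cf. \cite{K80,TU04}]\label{lem:dalembert}
Let $(A,B)$ be a smooth global solution of \eqref{eq:AB}. Then there is a unique smooth map $\Psi\colon\R^{1+1}\to\GG$, called the frame, such that
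\begin{equation}\label{eq:frame}
\partial_u\Psi=\Psi\,pU,\qquad\partial_v\Psi=\Psi\,qV,\qquad\Psi(0,0)=1.
\end{equation}
The initial frame $F:=\Psi(0,\cdot)$ solves $\partial_xF=F\,(pU+qV)|_{t=0}$, and
\begin{equation}\label{eq:dalembert}
\Psi(t,x)=\Theta\big(F(x-t),F(x+t)\big)\qquad\text{for all }(t,x)\in\R^{1+1}.
\end{equation}
Furthermore, define
\begin{equation}\label{eq:recovery}
\phi(t,x):=g\,\Psi(t,x;-1)\qquad\text{and}\qquad a(t,x):=2\,\partial_\lambda\Psi(t,x;1).
\end{equation}
Then $\phi$ is the wave map with $\phi(0,0)=g$, $\phi^{-1}\partial_t\phi=A$, and $\phi^{-1}\partial_x\phi=B$, and we have $\partial_xa=A$.
\end{lemma}

\begin{proof}
The compatibility condition for the linear system \eqref{eq:frame} is $p\,\partial_vU-q\,\partial_uV=pq\,[U,V]$, which holds by \eqref{eq:UV} and \eqref{eq:pq}. Hence \eqref{eq:frame} has a unique global solution with values in $\LL$. Since the coefficients are skew-symmetric and vanish at $\lambda=1$, the solution takes values in $\GG$. The equation for $F$ follows from $\partial_x=\partial_u+\partial_v$.

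On the segment from $(0,x-t)$ to $(t,x)$, the coordinate $u$ is constant and $\Psi$ solves a linear equation with coefficient $qV\in\LL_-$. Thus $\Psi(t,x)\in F(x-t)\GG_-$. In the same way, $\Psi(t,x)\in F(x+t)\GG_+$, which proves \eqref{eq:dalembert}.

At $\lambda=-1$ we have $p=q=1$. Therefore $\phi$ is $G$-valued, $\phi^{-1}\partial_t\phi=V-U=A$, and $\phi^{-1}\partial_x\phi=V+U=B$. Finally, differentiating $\partial_x\Psi=\Psi(pU+qV)$ in $\lambda$ at $\lambda=1$ gives $\partial_xa=V-U=A$.
\end{proof}

\section{The stochastic estimate}\label{section:stochastic}

We identify $\frkg\times\frkg$ with $\R^{2d}$ and collect the primitives of the two free waves in the path
\begin{equation*}
X^t_N(x):=\big(X_N^+(x-t),\,X_N^-(x+t)\big),\qquad\text{where}\quad X_N^\pm(x):=\int_0^xP_{\leq N}W^\pm(y)\,\dd y.
\end{equation*}
We define $X^t$ and $X^\pm$ in the same way, but without $P_{\leq N}$. Since $W^+$ and $W^-$ are independent and stationary, $X^t$ has the increments of a Brownian motion in $\R^{2d}$ of variance $\sigma^2$ for every fixed $t$.

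\begin{proposition}[Convergence of the free waves]\label{prop:stochastic}
Almost surely, the following holds for all $\frac13<s<\frac12$ and $L\geq1$: the lifts $\bX_N^t$ of $X_N^t$ converge with respect to $\|\cdot\|_s$ on $[-L,L]$, uniformly in $|t|\leq L$. For every fixed $t$, the limit $\bX^t$ is almost surely the Stratonovich lift of $X^t$.
\end{proposition}

\begin{proof}
By countability, we may fix $s$ and $L$. We choose $0<\kappa<\frac12-s$ and treat $\theta=(t,\eta)\in[-L,L]\times[0,1]$ as a continuous parameter. For $\eta>0$, let $\bX^\theta$ be the lift of $X_N^t$ with $N=\eta^{-1}$. For $\eta=0$, let it be the Stratonovich lift of $X^t$.

The $i$-th coordinate of $\partial_xX^\theta$ is $m^i_\theta(D)w^i$. Here $w^1,\dots,w^{2d}$ are independent standard white noises and $m_\theta^i(\xi)=\sigma\rho(\eta\xi)e^{\mp\mathrm{i}t\xi}$, with the upper sign for $i\leq d$. The symbols satisfy
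\begin{equation}\label{eq:symbols}
|m^i_\theta(\xi)|\lesssim1\qquad\text{and}\qquad|m^i_\theta(\xi)-m^i_{\theta'}(\xi)|\lesssim\min\big(1,|\theta-\theta'||\xi|\big)\leq|\theta-\theta'|^\kappa|\xi|^\kappa.
\end{equation}
Let $-L\leq x<y\leq L$, $\ell=y-x$, and $\Delta=\{(z_1,z_2)\colon x<z_1<z_2<y\}$. The increment $X^{\theta,i}_{x,y}$ is the Wiener integral of $\overline{m^i_\theta}(D)\mathbf{1}_{[x,y]}$ against $w^i$. For $i\neq j$, $\XX^{\theta,ij}_{x,y}$ is the double Wiener integral of $(\overline{m^i_\theta}\otimes\overline{m^j_\theta})(D)\mathbf{1}_\Delta$ against $w^i\otimes w^j$. By the Wiener isometry, Plancherel's theorem, and \eqref{eq:symbols}, their $L^2_\omega$-norms are $O(\ell^{1/2})$ and $O(\ell)$, respectively, and
\begin{align*}
\big\|X^{\theta,i}_{x,y}-X^{\theta',i}_{x,y}\big\|_{L^2_\omega}
&\lesssim|\theta-\theta'|^\kappa\,\|\mathbf{1}_{[x,y]}\|_{\dot H^\kappa(\R)}\lesssim|\theta-\theta'|^\kappa\,\ell^{\frac12-\kappa},\\
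\big\|\XX^{\theta,ij}_{x,y}-\XX^{\theta',ij}_{x,y}\big\|_{L^2_\omega}
&\lesssim|\theta-\theta'|^\kappa\,\|\mathbf{1}_{\Delta}\|_{\dot H^\kappa(\R^2)}\lesssim|\theta-\theta'|^\kappa\,\ell^{1-\kappa}.
\end{align*}
In the last inequalities, we used scaling and the fact that the indicator functions of intervals and triangles belong to $H^\kappa$ for $\kappa<\frac12$. By Gaussian hypercontractivity, all of these bounds hold in $L^r_\omega$ for every $r<\infty$. The diagonal entries $\XX^{\theta,ii}_{x,y}=\frac12(X^{\theta,i}_{x,y})^2$ then obey the same bounds as the off-diagonal entries. Lemma \ref{lem:Kolmogorov} with $s'=\frac12-\kappa$ now gives
\begin{equation}\label{eq:parameter}
\E\big[\|\bX^\theta-\bX^{\theta'}\|_s^r\big]\lesssim_r|\theta-\theta'|^{\kappa r}\qquad\text{for all }r<\infty.
\end{equation}

By Kolmogorov's chaining argument in $\theta$, the map $\theta\mapsto\bX^\theta$ is almost surely uniformly continuous on the set of parameters with dyadic rational coordinates. It is also continuous on $\{\eta>0\}$, where $X^\theta(x)$ is smooth in $(\theta,x)$. Hence it is uniformly continuous on $\{\eta>0\}$ and converges as $\eta\to0$, uniformly in $t$. For fixed $t$, \eqref{eq:parameter} identifies the limit as $\bX^{(t,0)}$.
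\end{proof}

\section{Convergence}\label{section:convergence}

Let $\Psi_N$, $F_N$, $\phi_N$, and $a_N$ be the objects from Lemma \ref{lem:dalembert} for the solution $(A_N,B_N)$. We also define
\begin{equation*}
b_N(t,x):=\int_0^x\big(\phi_N^\top\,\partial_x\phi_N\big)(t,y)\,\dd y
\qquad\text{and}\qquad
c_N(t,x):=\int_0^x\big(\phi_N\,\partial_xa_N\big)(t,y)\,\dd y,
\end{equation*}
so that
\begin{equation}\label{eq:primitives}
A_N=\partial_xa_N,\qquad B_N=\partial_xb_N,\qquad\partial_t\phi_N=\partial_xc_N.
\end{equation}
For matrix-valued paths $Y$ and $Z$, an interval $[x,y]$, and $m\geq1$, we denote the trapezoidal sums by
\begin{equation*}
S_m(Y,Z;x,y):=\sum_{l=0}^{m-1}\frac{Y(x_l)+Y(x_{l+1})}{2}\,Z_{x_l,x_{l+1}},\qquad x_l:=x+\frac{l}{m}(y-x).
\end{equation*}

\begin{proposition}[Convergence and identification of the limit]\label{prop:convergence}
\leavevmode
\begin{enumerate}[label=(\roman*)]
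\item\label{item:frame} Almost surely, $F_N$ and $\Psi_N$ converge locally uniformly. Their limits $F$ and $\Psi$ are $\GG$-valued and satisfy \eqref{eq:dalembert}.
\item\label{item:Holder} Almost surely, $(\phi_N,a_N,b_N,c_N)$ converges in $C_t^0\Hol_x^s([-L,L]^2)$ for all $s<\frac12$ and $L\geq1$. We denote the limit by $(\phi,a,b,c)$. Its first two components are given by \eqref{eq:recovery}.
\item\label{item:trapezoid} For all fixed $t$ and $x<y$, we have the limits in probability
\begin{equation*}
b(t)_{x,y}=\lim_{m\to\infty}S_m\big(\phi(t)^\top,\phi(t);x,y\big),\qquad
c(t)_{x,y}=\lim_{m\to\infty}S_m\big(\phi(t),a(t);x,y\big).
\end{equation*}
\end{enumerate}
\end{proposition}

For the rest of this section, we work on the event from Proposition \ref{prop:stochastic}, fix $s$ and $L$, and restrict $t,x,y,z$ to $[-L,L]$. In pathwise estimates, implicit constants may depend on $s$, $L$, and the sample, but not on $N$, $t$, $x$, $y$, or $z$.

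The next lemma shows that, to first order, the frame responds only to $X_N^+$ at $x-t$ and to $X_N^-$ at $x+t$. This is where the null structure enters our estimates.

\begin{lemma}[Controlled structure of the frame]\label{lem:controlled}
Proposition \ref{prop:convergence}.\ref{item:frame} holds. Furthermore, there are continuous maps $\Psi'_{N,i}\colon[-L,L]^2\to\LL$, $1\leq i\leq2d$, which converge uniformly as $N\to\infty$ and satisfy, for $x\leq y$,
\begin{equation}\label{eq:controlled}
\Big\|\Psi_N(t)_{x,y}-\sum_{i=1}^{2d}\Psi'_{N,i}(t,x)\,(X_N^t)^i_{x,y}\Big\|\lesssim|y-x|^{2s},
\qquad\big\|\Psi'_{N,i}(t)_{x,y}\big\|\lesssim|y-x|^s.
\end{equation}
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:linear} on $[-2L,2L]$ to the paths $X_N^0$ and the linear map
\begin{equation}\label{eq:Gamma}
\Gamma\colon\frkg\times\frkg\to\LL,\qquad\Gamma(\zeta^+,\zeta^-):=p\zeta^++q\zeta^-.
\end{equation}
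It shows that $F_N$ converges uniformly, is bounded in $\Hol^s$, and satisfies \eqref{eq:linear}. In particular, the points $(F_N(x-t),F_N(x+t))$ lie in a compact set $\mathcal{K}\subseteq\GG\times\GG$. Since $\Theta$ is uniformly continuous on $\mathcal{K}$, \ref{item:frame} follows from \eqref{eq:dalembert}.

By compactness, there is a $\delta>0$ such that $\Theta$ and its first two derivatives are defined and bounded on the $\delta$-neighborhood of $\mathcal{K}$. For all $w,w'\in\mathcal{K}$, it follows that
\begin{equation}\label{eq:Taylor}
\begin{aligned}
\big\|\Theta(w')-\Theta(w)-D\Theta(w)[w'-w]\big\|&\lesssim\|w'-w\|^2,\\
\big\|D\Theta(w')-D\Theta(w)\big\|&\lesssim\|w'-w\|.
\end{aligned}
\end{equation}
Indeed, this is Taylor's theorem if $\|w'-w\|<\delta$ and follows from boundedness otherwise.

The value $\Theta(f,h)$ depends only on the cosets $f\GG_-$ and $h\GG_+$. For $\zeta^\pm\in\frkg$, we have $e^{\varepsilon q\zeta^-}\in\GG_-$ and $e^{\varepsilon p\zeta^+}\in\GG_+$. Thus $\Theta(fe^{\varepsilon q\zeta^-},he^{\varepsilon p\zeta^+})$ is independent of $\varepsilon$, and
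\begin{equation}\label{eq:null}
D\Theta(f,h)\big[fq\zeta^-,\,hp\zeta^+\big]=0\qquad\text{for all }f,h\in\GG.
\end{equation}
With $u=x-t$ and $v=x+t$, we define $\Psi'_{N,i}$ by requiring that
\begin{equation*}
\sum_i\Psi'_{N,i}(t,x)\,\zeta^i=D\Theta\big(F_N(u),F_N(v)\big)\big[F_N(u)\,p\zeta^+,\,F_N(v)\,q\zeta^-\big]
\end{equation*}
for all $\zeta=(\zeta^+,\zeta^-)\in\frkg\times\frkg$. These maps converge uniformly, and their H\"older bound follows from the second estimate in \eqref{eq:Taylor}. To obtain the first bound in \eqref{eq:controlled}, insert the expansions \eqref{eq:linear} at $u$ and at $v$ into the first estimate in \eqref{eq:Taylor}. The increments of $X_N^-$ at $u$ and of $X_N^+$ at $v$ drop out by \eqref{eq:null}, and the remaining increments are exactly those of $X_N^t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:convergence}]
It remains to prove \ref{item:Holder} and \ref{item:trapezoid}.

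\emph{Proof of \ref{item:Holder}.} It suffices to show uniform convergence and boundedness in $C_t^0\Hol_x^s$. Interpolation then gives convergence for every smaller H\"older exponent, and $s<\frac12$ is arbitrary. For $\phi_N$ and $a_N$, both properties and \eqref{eq:recovery} follow from Lemma \ref{lem:controlled}, since these functions are images of $\Psi_N$ under fixed bounded linear maps.

To treat $b_N$ and $c_N$, we use Gubinelli's construction of the rough integral \cite{G04}. Let $(Y,Z,J)$ be either $(\phi_N^\top,\phi_N,b_N)$ or $(\phi_N,a_N,c_N)$ at time $t$, so that $J_{x,y}=\int_x^yY\,\dd Z$, and let $(X,\XX)=\bX_N^t$. Both $Y$ and $Z$ satisfy \eqref{eq:controlled}, with coefficients $Y_i'$ and $Z_i'$ given by the corresponding images of $\Psi'_{N,i}$. Summing over repeated indices, we set
\begin{equation*}
\Xi_{x,y}:=Y(x)Z_{x,y}+Y_i'(x)Z_j'(x)\,\XX^{ij}_{x,y}=O\big(|y-x|^s\big).
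\end{equation*}
For $x\leq y\leq z$, \eqref{eq:Chen} and \eqref{eq:controlled} give
\begin{align*}
\Xi_{x,z}-\Xi_{x,y}-\Xi_{y,z}
&=\big(Y_i'(x)Z_j'(x)X^i_{x,y}X^j_{y,z}-Y_{x,y}Z_{y,z}\big)-(Y_i'Z_j')_{x,y}\,\XX^{ij}_{y,z}\\
&=O\big(|z-x|^{3s}\big).
\end{align*}
For fixed $N$, the paths $X$, $Y$, and $Z$ are smooth and $\XX_{x,y}=O_N(|y-x|^2)$, so the Riemann sums of $\Xi$ converge to $J_{x,y}$. By Lemma \ref{lem:sewing},
\begin{equation}\label{eq:germ}
|J_{x,y}-\Xi_{x,y}|\lesssim|y-x|^{3s}
\end{equation}
uniformly in $N$ and $t$. Since $J(0)=0$, this proves the bound in $C_t^0\Hol_x^s$. It also shows that $J_{x,y}$ differs by $O(m^{1-3s})$ from the sum of $\Xi$ over $m$ equal subintervals of $[x,y]$. For fixed $m$, this sum converges as $N\to\infty$, uniformly in $(t,x,y)$, by Proposition \ref{prop:stochastic} and Lemma \ref{lem:controlled}. As $3s>1$, the sequences $b_N$ and $c_N$ are uniformly Cauchy.

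\emph{Proof of \ref{item:trapezoid}.} This is a simple case of the trapezoidal rule for rough integrals, cf. \cite{LST23}. We fix $t$ and now use the above notation for the limiting objects, which still satisfy \eqref{eq:controlled} and \eqref{eq:germ}. Let $\Area^{ij}_{x,y}:=\XX^{ij}_{x,y}-\frac12X^i_{x,y}X^j_{x,y}$ be the L\'evy area of the Brownian motion $X^t$. Since $Y_{x,y}Z_{x,y}=Y_i'(x)Z_j'(x)X^i_{x,y}X^j_{x,y}+O(|y-x|^{3s})$, \eqref{eq:germ} yields
\begin{equation*}
J_{x,y}-S_m(Y,Z;x,y)=\sum_{l=0}^{m-1}(Y_i'Z_j')(x_l)\,\Area^{ij}_{x_l,x_{l+1}}+O\big(m^{1-3s}\big).
\end{equation*}
Fix $i$ and $j$, and write $f=Y_i'Z_j'$ and $\Area_l=\Area^{ij}_{x_l,x_{l+1}}$. The variables $\Area_l$ are independent and centered, with $L^2_\omega$-norm $O(m^{-1})$. We group the indices $l$ into $O(m^{1/2})$ blocks $\Lambda$, each consisting of at most $m^{1/2}$ consecutive integers. Freezing $f$ on each block gives the pathwise bound
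\begin{equation*}
\Big|\sum_lf(x_l)\Area_l\Big|\lesssim\|f\|_{\Hol^s}\bigg(m^{-s/2}\sum_l|\Area_l|+\sum_\Lambda\Big|\sum_{l\in\Lambda}\Area_l\Big|\bigg).
\end{equation*}
The norm of $f$ is almost surely finite, and the expression in parentheses has expectation $O(m^{-s/2}+m^{-1/4})$. Hence the left-hand side tends to zero in probability.
\end{proof}

\section{Commuting heat kernels}\label{section:heat}

In this section, we determine the law of the limiting frame $\Psi$ at a fixed time.

\begin{proposition}[Invariance for the frame]\label{prop:invariance}
For every $t\in\R$, the continuous $\GG$-valued process $x\mapsto\Psi(t,0)^{-1}\Psi(t,x)$ has the same law as $F$.
\end{proposition}

The proof rests on a finite-dimensional identity. Let $\lambda_1,\dots,\lambda_m\in(\frac12,2)$, not necessarily distinct. For a scalar Laurent polynomial $h$, we define operators on $(\R^n)^{\otimes m}$ by
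\begin{equation*}
J_i(h):=\sum_{r=1}^mh(\lambda_r)\;1^{\otimes(r-1)}\otimes e_i\otimes1^{\otimes(m-r)},\qquad1\leq i\leq d.
\end{equation*}
We set $\sP_i:=J_i(p)$ and $\sQ_i:=J_i(q)$, and we sum over repeated Lie algebra indices.

\begin{lemma}[Gaudin Hamiltonians, cf. \cite{G76}]\label{lem:Gaudin}
The operators $H_+:=\sP_i\sP_i$ and $H_-:=\sQ_j\sQ_j$ commute.
\end{lemma}

\begin{proof}
From the definition, $[J_i(h),J_j(h')]=\gamma_{ijk}J_k(hh')$. By \eqref{eq:pq}, it follows that $2[\sP_i,\sQ_j]=\gamma_{ijk}(\sP_k+\sQ_k)$. With $\{\cdot,\cdot\}$ denoting the anticommutator, we obtain
\begin{equation*}
2[H_+,H_-]=2\big\{\sP_i,\{\sQ_j,[\sP_i,\sQ_j]\}\big\}=\gamma_{ijk}\big\{\sP_i,\{\sQ_j,\sP_k+\sQ_k\}\big\}.
\end{equation*}
The term $\{\sQ_j,\sQ_k\}$ is symmetric in $(j,k)$, and the term $\sP_i\sQ_j\sP_k+\sP_k\sQ_j\sP_i$ is symmetric in $(i,k)$. Both therefore vanish when contracted with $\gamma_{ijk}$. What remains is
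\begin{align*}
\gamma_{ijk}\big(\sP_i\sP_k\sQ_j+\sQ_j\sP_k\sP_i\big)
&=\gamma_{ijk}\big[\sP_i\sP_k,\sQ_j\big]
=\tfrac12\gamma_{ijk}\big[[\sP_i,\sP_k],\sQ_j\big]\\
&=-\tfrac12\gamma_{ikj}\gamma_{ikl}\,\gamma_{ljl'}\,J_{l'}(p^2q).
\end{align*}
This is zero, since $\gamma_{ikj}\gamma_{ikl}$ is symmetric and $\gamma_{ljl'}$ is antisymmetric in $(j,l)$.
\end{proof}

Let $F^+$ and $F^-$ be the limits defined like $F$, but with the map \eqref{eq:Gamma} replaced by $p\zeta^+$ and by $q\zeta^-$, respectively. They take values in $\GG_+$ and $\GG_-$. For $\ell>0$, we define the heat kernel measures
\begin{equation*}
\nu_\ell:=\operatorname{Law}\big(F(\ell)\big)\qquad\text{and}\qquad\nu_\ell^\pm:=\operatorname{Law}\big(F^\pm(\ell)\big).
\end{equation*}
The convolution $\nu*\nu'$ is the law of $ff'$, where $f$ and $f'$ are independent with laws $\nu$ and $\nu'$.

\begin{lemma}[Commuting heat kernels]\label{lem:heat}
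For every $\ell>0$, the increments $F(j\ell)^{-1}F((j+1)\ell)$, $j\in\Z$, are independent with law $\nu_\ell$. Furthermore,
\begin{equation}\label{eq:heat}
\nu_\ell=\nu_\ell^-*\nu_\ell^+=\nu_\ell^+*\nu_\ell^-.
\end{equation}
\end{lemma}

\begin{proof}
The evaluations at rational $\lambda\in(\frac12,2)$ form a countable family of continuous maps which separates the points of the Polish space $\GG$. They therefore generate its Borel $\sigma$-algebra. By Lemma \ref{lem:WZ}, the evaluations of the increments are obtained by solving the same stochastic differential equations on disjoint intervals. This proves the first claim.

For a probability measure $\nu$ on $\GG$, consider the moments
\begin{equation*}
\widehat\nu:=\int_\GG f(\lambda_1)\otimes\dots\otimes f(\lambda_m)\,\dd\nu(f).
\end{equation*}
Each $f(\lambda_r)$ lies in the compact set $\mathrm{O}(n)$ of real matrices. By the Stone--Weierstrass theorem, the moments for all $m$ and $\lambda_1,\dots,\lambda_m$ determine the joint laws of the evaluations, and hence determine $\nu$. They also satisfy $\widehat{\nu*\nu'}=\widehat\nu\,\widehat{\nu'}$.

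By Lemma \ref{lem:WZ} and the product rule, the bounded process $Z(x):=F(x;\lambda_1)\otimes\dots\otimes F(x;\lambda_m)$, $x\geq0$, solves
\begin{equation*}
\dd Z=Z\sP_i\circ\dd X^{+,i}+Z\sQ_i\circ\dd X^{-,i},\qquad Z(0)=1.
\end{equation*}
In It\^o form, the drift is $\frac{\sigma^2}{2}Z(H_++H_-)$. We take expectations and argue in the same way for $F^\pm$, which gives
\begin{equation*}
\widehat{\nu_\ell}=\exp\Big(\frac{\sigma^2\ell}{2}(H_++H_-)\Big)
\qquad\text{and}\qquad
\widehat{\nu_\ell^\pm}=\exp\Big(\frac{\sigma^2\ell}{2}H_\pm\Big).
\end{equation*}
By Lemma \ref{lem:Gaudin}, the three measures in \eqref{eq:heat} have the same moments.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:invariance}]
We fix $\ell>0$ and sample the frame on a null lattice. For $j,k\in\Z$, let
\begin{equation*}
\Psi_{j,k}:=\Psi\big(\tfrac{k\ell}{2},\,j\ell+\tfrac{k\ell}{2}\big)=\Theta\big(F(j\ell),F((j+k)\ell)\big).
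\end{equation*}
Its increments in the spatial direction and in the two null directions are
\begin{equation*}
M_{j,k}:=\Psi_{j,k}^{-1}\Psi_{j+1,k},\qquad
M^-_{j,k}:=\Psi_{j,k}^{-1}\Psi_{j,k+1},\qquad
M^+_{j,k}:=\Psi_{j,k+1}^{-1}\Psi_{j+1,k}.
\end{equation*}
Both $\Psi_{j,k}$ and $\Psi_{j,k+1}$ lie in $F(j\ell)\GG_-$, and both $\Psi_{j,k+1}$ and $\Psi_{j+1,k}$ lie in $F((j+k+1)\ell)\GG_+$. Hence $M^\pm_{j,k}\in\GG_\pm$. From the definitions,
\begin{equation}\label{eq:refactorization}
M_{j,k}=M^-_{j,k}\,M^+_{j,k}\qquad\text{and}\qquad M_{j,k+1}=M^+_{j,k}\,M^-_{j+1,k}.
\end{equation}

By Proposition \ref{prop:factorization}, the multiplication maps $\GG_-\times\GG_+\to\GG$ and $\GG_+\times\GG_-\to\GG$ are homeomorphisms. Indeed, the first factor of $M\in\GG$ is $\Theta(1,M)$ or $\Theta(M,1)$, respectively. By \eqref{eq:heat}, these homeomorphisms identify $\nu_\ell$ with $\nu_\ell^-\otimes\nu_\ell^+$ and with $\nu_\ell^+\otimes\nu_\ell^-$. In view of \eqref{eq:refactorization}, the following statements are therefore equivalent for each $k\in\Z$:
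\begin{enumerate}[label=(\alph*)]
\item\label{item:row} The variables $M_{j,k}$, $j\in\Z$, are independent with law $\nu_\ell$.
\item The variables $M^-_{j,k}$ and $M^+_{j,k}$, $j\in\Z$, are all independent, with laws $\nu^-_\ell$ and $\nu^+_\ell$.
\item The variables $M_{j,k+1}$, $j\in\Z$, are independent with law $\nu_\ell$.
\end{enumerate}
Since $\Psi_{j,0}=F(j\ell)$, Lemma \ref{lem:heat} gives \ref{item:row} for $k=0$. Thus \ref{item:row} holds for all $k\in\Z$.

Given $t\neq0$, we choose $\ell=2^{-m}|t|$, where $m\geq0$, and $k=2t/\ell$. The points of the $k$-th row are then $\{t\}\times\ell\Z$. By \ref{item:row}, the restrictions of $\Psi(t,0)^{-1}\Psi(t,\cdot)$ and $F$ to $\ell\Z$ have the same law. As $m\to\infty$, these grids increase to a dense set, and the claim follows by continuity.
\end{proof}

\section{Global well-posedness and invariance}\label{section:main}

\begin{proof}[Proof of Theorem \ref{thm:AB} and Theorem \ref{thm:phi}]
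The derivative $\partial_x$ is bounded from $\Hol^s([-R,R])$ to $\Hol^{s-1}([-R,R])$. The convergence claimed in both theorems therefore follows from Proposition \ref{prop:convergence}.\ref{item:Holder} and \eqref{eq:primitives}, and the limits satisfy
\begin{equation}\label{eq:limits}
(A,B,\partial_t\phi)=\partial_x(a,b,c).
\end{equation}

We next show that the law of the limits is independent of time. Fix $t\in\R$ and set $\widetilde F(x):=\Psi(t,0)^{-1}\Psi(t,x)$. For $f,h\in\GG$, we have $\partial_\lambda(fh)(1)=\partial_\lambda f(1)+\partial_\lambda h(1)$. Thus \eqref{eq:recovery} gives
\begin{equation*}
\phi(t,x)=\phi(t,0)\,\widetilde F(x;-1)\qquad\text{and}\qquad a(t,x)-a(t,0)=2\,\partial_\lambda\widetilde F(x;1).
\end{equation*}
The frame is a function of $(W_0,W_1)$, and $\Psi(t,0;-1)\in G$ because $G$ is closed. Conditionally on $(W_0,W_1)$, the variable $\phi(t,0)=g\,\Psi(t,0;-1)$ is therefore Haar distributed. In particular, it is independent of $\widetilde F$. Together with Proposition \ref{prop:invariance}, this shows that the joint law of $\phi(t)$ and the increments of $a(t)$ does not depend on $t$. By Proposition \ref{prop:convergence}.\ref{item:trapezoid}, the increments of $b(t)$ and $c(t)$ are limits in probability of functionals of this pair, and the functionals do not depend on $t$. Due to \eqref{eq:limits}, the law of $(A,B,\phi,\partial_t\phi)(t)$ is hence the same for all $t$.

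It remains to identify this law at $t=0$. By \eqref{eq:data}, we have $(A(0),B(0))=\beta^{-1/2}(W_0,W_1)$, whose law is $\mu_\beta$. Since $W^++W^-=\beta^{-1/2}W_1$, Lemma \ref{lem:WZ} at $\lambda=-1$ gives $\phi(0)=g\psi$. Finally, $a(0)$ is a primitive of $\beta^{-1/2}W_0$ and is independent of the continuous path $g\psi$. Conditionally on $g\psi$, the trapezoidal sums for $c(0)$ therefore converge to the Wiener integral of $g\psi$ against $\beta^{-1/2}W_0$. Thus $\partial_t\phi(0)=\beta^{-1/2}g\psi W_0$, and $(\phi(0),\partial_t\phi(0))$ has law $\mu^G_\beta$.
\end{proof}

\begin{remark}[Independence of the cut-off and flow property]\label{rem:flow}
By Lemma \ref{lem:WZ}, $F$ is determined by stochastic differential equations which do not involve $\rho$. By Proposition \ref{prop:convergence}, $F$ and $g$ determine all limits. Hence the limits are almost surely independent of $\rho$.

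Let $\Phi_t$ be the map $(A(0),B(0))\mapsto(A(t),B(t))$, which is defined $\mu_\beta$-almost everywhere. The preceding proof shows that $(\widetilde F,A(t),B(t))$ has the same law as $(F,A(0),B(0))$. Thus $\widetilde F$ is almost surely the initial frame of the data $(A(t),B(t))$. The description of $\Theta$ by cosets gives
\begin{equation*}
\Theta\big(\widetilde F(x-\tau),\widetilde F(x+\tau)\big)=\Psi(t,0)^{-1}\Psi(t+\tau,x).
\end{equation*}
Multiplying the frame from the left by a constant element of $\GG$ changes neither the increments of $a$ nor the trapezoidal sums for $b$. For all fixed $t,\tau\in\R$, we conclude that $\Phi_\tau\circ\Phi_t=\Phi_{t+\tau}$ holds $\mu_\beta$-almost everywhere.
\end{remark}

\end{document}
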